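# Arbitrarily large rank jumps on elliptic surfaces with a section of order two

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\pi:X\to\mathbb P^1$ be an elliptic surface over $\mathbb Q$ with a nondegenerate section of order $2$. Suppose that $X$ is geometrically rational with a singular fiber over a point of degree at most $3$, or that all its singular fibers lie over rational points. For every $n$ we find a number field of degree $2^n$ over which the rank jumps by at least $2^{n-1}$ on a non-thin set of fibers. We deduce that every geometrically rational elliptic surface over $\mathbb Q$ with a fiber of type $\mathrm{II}^*$ or $\mathrm{III}^*$ has, over suitable number fields, infinitely many fibers with an arbitrarily large jump. The proof combines a sieve, a descent by $2$-isogeny and the recent $2$-converse theorem.

**Keywords:** elliptic surfaces, rank jumps, thin sets, Selmer groups, almost primes.

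## 1. Introduction

Let $\pi:X\to\mathbb P^1$ be an elliptic surface over a number field $k$. We write $r(k)$ for its generic rank and $r_t(k)$ for the rank of the fiber above $t\in\mathbb P^1(k)$. Silverman's specialization theorem [Sil83] gives $r_t(k)\ge r(k)$ with finitely many exceptions. Two questions follow: how large can the difference be infinitely often, and how big is the set of such $t$?

For rational elliptic surfaces these questions were studied by Billard [Bil98] and Salgado [Sal12]. Under hypotheses involving a conic bundle, Loughran and Salgado [LS22] obtained a jump of $2$ on a non-thin set. Costa and Salgado reached $3$ when the conic bundle ramifies at a nonreduced fiber ([CS22], [Cos23, Chapter 5]).

In the last three works the new points are sections of a base change to a curve of genus at most $1$. Each further section costs ramification, and Faltings' theorem soon ends the process. Enlarging $k$ does not remove the difficulty. To obtain arbitrary jumps in this way one would need elliptic curves of unbounded rank over complex function fields of genus at most $1$, and none are known.

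We show that arbitrary jumps nevertheless occur. A section of order $2$ puts the generic fiber in the form
$$E:\ y^2=x(x^2+ax+b),\qquad b':=a^2-4b. \tag{1}$$
Over $\mathbb Q$, we call the section *nondegenerate* if none of $b$, $b'$, $bb'$ is a square in $\mathbb Q(t)$.

**Theorem A.** *Let $\pi:X\to\mathbb P^1$ be an elliptic surface over $\mathbb Q$ with a nondegenerate section of order $2$. Assume one of the following:*

*a) $X$ is geometrically rational and some singular fiber lies over a closed point of degree at most $3$;*

*b) every singular fiber lies over a rational point.*

*Then for every $n\ge1$ there is a multiquadratic field $K$ of degree $2^n$ such that, for every number field $k\supseteq K$, the set*
$$\{t\in\mathbb P^1(k)\mid r_t(k)\ge r(k)+2^{n-1}\}$$
*is not thin.*

In fact this set contains $T^{2-o(1)}$ rational numbers of height at most $T$, for a sequence of $T$ tending to infinity, while a thin set contains $O(T)$. Case a) requires neither a conic bundle nor a nonreduced fiber. Case b) includes non-isotrivial surfaces of arbitrarily large geometric genus. A cubic base change extends the result to some surfaces without torsion.

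**Theorem B.** *Let $X$ be a geometrically rational elliptic surface over $\mathbb Q$ with a fiber of type $\mathrm{II}^*$ or $\mathrm{III}^*$. For every $n\geq 1$ there is a multiquadratic field $K$ of degree $2^n$ such that $r_t(K)\ge r(K)+2^{n-1}$ for infinitely many $t\in\mathbb Q$.*

Unlike in [CS22], the ground field is enlarged here. Arbitrary jumps over one fixed field would imply that ranks are unbounded over that field. We do not settle whether every rational elliptic surface has infinitely many rank jumps.

Our main work concerns Selmer groups (Theorem 6.1) and uses only published results. To pass to Mordell–Weil groups we use the $2$-converse theorem of the preprint [OAI26], stated as Theorem 2.5. Theorems A and B depend on it.

We now explain the method and its sources. The descent method of [CSS98] selects fibers at which the factors of the discriminant take prime values. Koymans and Pagano [KP24] and Zywina [Zyw25] supply such values by additive combinatorics. Colliot-Thélène and Skorobogatov [CTS26] have combined this descent with the converse theorems to obtain Hasse principles and Zariski density statements. Case b) uses the same kinds of input.

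In case a) prime values are out of reach, so we reverse the order of the choices.

1. We fix a large finite set of auxiliary primes.
2. We find fibers whose discriminant has boundedly many prime factors. We cannot prescribe these factors, but we show that the auxiliary primes distinguish enough of their products.
3. For each such fiber we build, from the auxiliary primes, a whole coset of quadratic twists of Selmer corank $1$.

Only finitely many cosets are available, so one of them serves many fibers.

Lowering Selmer groups one prime at a time goes back to Mazur and Rubin [MR10] and, for curves with one point of order $2$, to Klagsbrun [Kla17]. Intermediate local conditions that need not belong to any twist are used in [KP24]. For the isotrivial family of twists of a single curve, large ranks over multiquadratic fields were already obtained from Heegner points; see [CLTZ15] and [PPVW19, §12].

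Section 2 collects the results we quote. Sections 3, 4 and 5 carry out the three steps above. The theorems are proven in Section 6, and Section 7 gives examples.

## 2. Preliminaries

Our elliptic surfaces are relatively minimal, have a section and have at least one singular fiber. In particular $E(\overline{\mathbb Q}(t))$ is finitely generated. Dimensions of groups of exponent $2$ are taken over $\mathbb F_2$.

### 2.1. Thin sets

A subset of $\mathbb P^1(k)$ is *thin* if, apart from finitely many points, it is covered by the images of the $k$-points of finitely many integral curves mapping to $\mathbb P^1$ with degree at least $2$.

**Lemma 2.1** ([Ser08, §§3.2 and 3.4]). *A thin subset of $\mathbb P^1(k)$ meets $\mathbb P^1(\mathbb Q)$ in a thin subset of $\mathbb P^1(\mathbb Q)$. The latter has $O(T)$ points of height at most $T$.*

### 2.2. Descent by 2-isogeny

In this subsection $a,b$ are integers such that $b$ and $b'=a^2-4b$ are not squares. For a squarefree integer $d$, consider the $2$-isogenous curves
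$$A^d:\ y^2=x(x^2+adx+bd^2),\qquad A'^d:\ y^2=x(x^2-2adx+b'd^2).$$
Their roles are symmetric, with $b$ and $b'$ exchanged.

For a place $p$ put $H_p=\mathbb Q_p^\times/\mathbb Q_p^{\times2}$. For an odd prime $p$, let $U_p\subset H_p$ be the group of unit classes. The rules $(x,y)\mapsto x$, $(0,0)\mapsto b$, $O\mapsto1$ define a homomorphism $A^d(\mathbb Q_p)\to H_p$ [Sil09, X.4.9]. Call its image $L_p(d)$, and define $L'_p(d)\ni b'$ in the same way from $A'^d$. These groups depend only on the class of $d$ in $H_p$. By local duality they are exact annihilators of each other under the Hilbert symbol [Cas65].

**Lemma 2.2.** *Let $p$ be an odd prime.*

*i) If $p\nmid db$, then $L_p(d)\subset U_p$. If $p\nmid db'$, then $L'_p(d)\subset U_p$. If $p\nmid dbb'$, both groups equal $U_p$.*

*ii) If each of $\operatorname{ord}_pb$, $\operatorname{ord}_pb'$ is odd or zero, then $L_p(d)=L_p(1)$ whenever $p\nmid d$.*

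*iii) Let $p\mid d$ and $p\nmid bb'$. Then $L_p(d)$ is $\{1\}$, $H_p$ or $U_p$ when the pair $\big((\tfrac bp),(\tfrac{b'}p)\big)$ is $(+,-)$, $(-,+)$ or $(-,-)$, respectively.*

*Proof.* i) If $p\nmid db$, the equation of $A^d$ forces $\operatorname{ord}_px$ to be even. The rest follows by symmetry and duality.

ii) The case where both orders vanish is i). If both are odd, then $L_p(d)$ and its annihilator are both nontrivial, so $L_p(d)=\langle b\rangle$. By symmetry it remains to treat $\operatorname{ord}_pb$ odd and $p\nmid b'$. Then $a$ is a unit and $b'$ is a square. On $A'^d$ we have $y^2=xh$ with $h=(x-ad)^2-4bd^2$. Take $x\neq0$. If $2\operatorname{ord}_p(x-ad)>\operatorname{ord}_pb$, then $x$ is a unit and $h$ has odd order, which is impossible. So $h$ is a nonzero square, and so is $x$. Hence $L_p'(d)=\{1\}$.

iii) Suppose $b'$ is a nonresidue. Then $h=x^2+adx+bd^2$ is a norm from the unramified quadratic extension, so it has even order. At a point of $A^d$ with $x\ne0$, the order of $x$ is therefore even. If it is at most $0$, then $h/x^2\equiv1\pmod p$. If it is at least $2$, then $h/(bd^2)\equiv 1\pmod p$. Thus $L_p(d)=\langle b\rangle$. This settles the cases $(+,-)$ and $(-,-)$, and symmetry gives the third. ∎

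A *system* $\mathcal L=(L_p)$ is a choice of subgroups $L_p\subset H_p$ at all places, with $L_p=U_p$ for almost all $p$. The annihilators form a system $\mathcal L^\perp$. We put
$$\operatorname{Sel}\mathcal L=\{x\in\mathbb Q^\times/\mathbb Q^{\times2}\mid x\in L_p\text{ for all }p\},\qquad s(\mathcal L)=\dim\operatorname{Sel}\mathcal L+\dim\operatorname{Sel}\mathcal L^\perp-2.$$
The Greenberg–Wiles formula [NSW08, Theorem 8.7.9] reads
$$\dim\operatorname{Sel}\mathcal L-\dim\operatorname{Sel}\mathcal L^\perp=\sum_p(\dim L_p-1). \tag{2}$$
For $\mathcal L(d):=(L_p(d))$ the two groups are the Selmer groups of the isogenies between $A^d$ and $A'^d$. They contain $b$ and $b'$, respectively.

**Lemma 2.3.** *Let $q$ be an odd prime with $L_q=U_q$, and replace $L_q$ by $\{1\}$. If some element of $\operatorname{Sel}\mathcal L$ is a nonresidue modulo $q$, then $\operatorname{Sel}\mathcal L$ shrinks to a subgroup of index $2$ and $\operatorname{Sel}\mathcal L^\perp$ is unchanged. Otherwise $s(\mathcal L)$ increases by $1$.*

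*Proof.* The new Selmer group is the kernel of $\operatorname{Sel}\mathcal L\to U_q$. The new dual group contains the old one, and the right side of (2) drops by $1$. ∎

**Lemma 2.4.** *If $s(\mathcal L(d))=1$, then $\operatorname{Sel}_{2^\infty}(A^d/\mathbb Q)$ has corank $1$.*

*Proof.* The corank is invariant under isogeny. By symmetry we may assume $\dim\operatorname{Sel}\mathcal L(d)=2$ and $\operatorname{Sel}\mathcal L(d)^\perp=\langle b'\rangle$. Since $b$ is not a square, $A'^d(\mathbb Q)[2]$ has order $2$. Factoring multiplication by $2$ into the two isogenies gives the exact sequence
$$0\to\mathbb Z/2\to\operatorname{Sel}\mathcal L(d)\to\operatorname{Sel}_2(A'^d)\to\operatorname{Sel}\mathcal L(d)^\perp.$$
The last map sends the class of $(0,0)$ to $b'$, so $\dim\operatorname{Sel}_2(A'^d)=2$.

This dimension is the sum of $\dim A'^d(\mathbb Q)[2]=1$, the corank, and the $2$-rank of the Tate–Shafarevich group modulo its divisible part. The last term is even by the Cassels pairing [Sil09, X.4.14]. Hence the corank is $1$. ∎

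**Theorem 2.5** ([OAI26, main theorem]). *Let $A/\mathbb Q$ be an elliptic curve with $A(\mathbb Q)[2]\ne0$. If $\operatorname{Sel}_{2^\infty}(A/\mathbb Q)$ has corank $0$ or $1$, then the rank of $A(\mathbb Q)$ equals this corank.*

### 2.3. Counting results

We use the fundamental lemma of the sieve in the following form.

**Lemma 2.6** ([IK04, Lemma 6.3]). *For each $\kappa\ge1$ there is $s_0\ge1$ with the following property. Take a finite sequence of integers and a set $\mathcal P$ of primes smaller than $z$. Suppose that for each squarefree product $j$ of primes in $\mathcal P$, exactly $g(j)Z+R_j$ terms are divisible by $j$, where $g$ is multiplicative and $0\le g(p)\le\min(\kappa/p,1/2)$. Put $V=\prod_{p\in\mathcal P}(1-g(p))$. Then the number of terms with no prime factor in $\mathcal P$ differs from $ZV$ by at most $ZV/2+\sum_{j\le z^{s_0}}|R_j|$.*

**Theorem 2.7** ([GT10], [GT12], [GTZ12]). *Take $\kappa$ affine linear forms in two variables, with integer coefficients and pairwise independent linear parts, whose product has no fixed prime divisor. Consider a rectangle of area $\gg T^2$, with coordinates $O(T)$, on which they are positive. For large $T$ it contains $\gg T^2/(\log T)^\kappa$ integer points at which all the forms are prime.*

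## 3. Auxiliary primes and good pairs

We now fix the data used in the rest of the paper and describe the fibers we are looking for.

Write (1) with forms $a,b\in\mathbb Z[u,v]$ of degrees $2\chi,4\chi$, and assume that the section is nondegenerate. For $t=u/v$ with $bb'(u,v)\neq0$, the fiber $E_t$ is obtained by evaluating $a$ and $b$ at $(u,v)$.

Let $F_0=v$. Let $F_1,\dots,F_\nu$ be the irreducible factors of $bb'$ other than $v$, taken primitive and with $F_i(1,0)>0$. Write
$$b=c\prod_{i=0}^\nu F_i^{\beta_i},\qquad b'=c'\prod_{i=0}^\nu F_i^{\beta'_i},\qquad G=F_1\cdots F_\nu,\qquad F=vG,\qquad\kappa=\deg F.$$
We need three subsets of $\{1,\dots,\nu\}$:
$$I=\{i\mid\beta_i>0\},\qquad I'=\{i\mid\beta'_i>0\},\qquad J=\{i\mid\beta_i\text{ or }\beta_i'\text{ is even and positive}\}.$$
The *degree* of a subset is the sum of the corresponding $\deg F_i$. A subset is *quartic* if it consists of a single index $i$ with $\deg F_i=4$. We assume one of the following.

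**(H1)** The sets $I,I',J$ have degree at most $4$, the set $J$ is not quartic, and $I,I'$ are not both quartic.

**(H2)** All the $F_i$ are linear.

Let $k_1$ be a Galois number field over which all sections of $\pi$ are defined. Fix a finite set of primes $S$ containing:

- the primes up to $2\kappa$ and those dividing $cc'$;
- the primes dividing the leading coefficient or the discriminant of $G(x,1)$;
- the primes ramified in $k_1$.

If $u,v$ are coprime, a prime outside $S$ divides at most one of the values $F_i(u,v)$. For $p\notin S$, let $\rho(p)$ be the number of roots of $G(x,1)$ modulo $p$, and let $g(p)$ be the proportion of $\mathbb F_p^2$ on which $F$ vanishes. Then
$$1-g(p)=\Big(1-\frac1p\Big)\Big(1-\frac{\rho(p)}p\Big),\qquad g(p)\le\frac\kappa p<\frac12. \tag{3}$$

Let $\Gamma$ be the subgroup of $\mathbb Q(u,v)^\times/\mathbb Q(u,v)^{\times2}$ whose basis consists of $-1$, the primes of $S$, and $F_0,\dots,F_\nu$. Nondegeneracy says that $b$ and $b'$ are independent in $\Gamma$.

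**Lemma 3.1.** *For each character $\sigma:\Gamma\to\{\pm1\}$ there are infinitely many primes $q$ admitting a point $(u_q,v_q)\in\mathbb F_q^2$ with $\big(\frac{\gamma(u_q,v_q)}q\big)=\sigma(\gamma)$ for every basis element $\gamma$.*

*Proof.* Dirichlet's theorem takes care of $-1$ and $S$. No nonempty product of distinct $F_i$ is a square over $\overline{\mathbb Q}$. By the Lang–Weil estimate, the sum of its Legendre symbols over $\mathbb F_q^2$ is $O(q^{3/2})$. So each pattern of signs occurs $2^{-\nu-1}q^2+O(q^{3/2})$ times. ∎

Let $N$ be a large integer. For each $\sigma$ choose a set $\mathcal Q_\sigma$ of $N$ such primes, so that these sets are disjoint from each other and from $S$. Their union $\mathcal Q$ is the set of *auxiliary primes*, and $Q$ denotes their product.

Choose $u_0\in\mathbb Z$ with $F(u_0,1)\ne0$, and put
$$M_0=\prod_{p\in S}p^{1+\operatorname{ord}_pF(u_0,1)},\qquad M=M_0Q.$$
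Let $\mathcal C$ be the residue class modulo $M$ given by
$$(u,v)\equiv(u_0,1)\pmod{M_0},\qquad (u,v)\equiv(u_q,v_q)\pmod q\quad(q\in\mathcal Q).$$
On $\mathcal C$ we have $F_i(u,v)=c_if_i$, where $c_i$ is a fixed positive divisor of $M_0$ and $f_i$ is prime to $M$. In particular $f_0=v$.

Fix $0<\theta\le1/2$ so small that each $F_i$ is positive and $\asymp T^{\deg F_i}$ on the box
$$\mathcal B(T)=(T,2T]\times(\theta T,2\theta T].$$
Finally put $\eta=1/(2s_0)$, with $s_0$ as in Lemma 2.6, and $z=T^\eta$. Neither $\theta$ nor $\eta$ depends on $N$. We always take $T$ large in terms of all the other choices.

**Definition 3.2.** A pair $(u,v)\in\mathcal C\cap\mathcal B(T)$ is *admissible* if $v$ is a prime not dividing $u$, and each $f_i$ is squarefree with no prime factor below $z$.

For such a pair the $f_i$ are pairwise coprime, and together they have at most $(\kappa+1)/\eta$ prime factors. The values of the elements of $\Gamma$ form the group
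$$\Gamma(u,v)=\langle-1,S,f_0,\dots,f_\nu\rangle\subset\mathbb Q^\times/\mathbb Q^{\times2}.$$
For $\Phi\subset\{1,\dots,\nu\}$, let $V_\Phi$ be generated by $\Gamma(u,v)$ and the primes dividing $\prod_{i\in\Phi}f_i$. Put $D_\Phi=V_\Phi/\Gamma(u,v)$.

**Definition 3.3.** An integer $x$ prime to $Q$ is *flat* if $q\mapsto(\frac xq)$ is constant on at least one of the sets $\mathcal Q_\sigma$.

The value of $\gamma\in\Gamma$ has symbol $\sigma(\gamma)$ throughout $\mathcal Q_\sigma$. Flatness of an element of $V_\Phi$ therefore depends only on its class in $D_\Phi$.

**Definition 3.4.** An admissible pair is *good* if:

i) $D_J$ has no nontrivial flat class;

ii) one of $D_I,D_{I'}$ has no nontrivial flat class, and the other has at most one.

## 4. Existence of good pairs

The aim of this section is the following count.

**Proposition 4.1.** *For every sufficiently large $N$ there is $c_N>0$ such that, for all large $T$, there are at least $c_NT^2/(\log T)^\kappa$ good pairs.*

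*Proof under (H2).* Parametrize $\mathcal C$ by $\mathbb Z^2$. The $f_i$ become affine linear forms with integer coefficients. Their product is prime to $M$, and by (3) it has no other fixed prime divisor. Theorem 2.7 gives the required number of pairs with every $f_i$ prime. Only $O(T)$ of them have $v\mid u$. For the others all the groups $D_\Phi$ are trivial. ∎

For the rest of the section we assume (H1). Put
$$Y=\frac{T^2}{M^2}\prod_{p<z,\ p\nmid M}(1-g(p)),$$
so that $Y\gg T^2/(M^2(\log T)^\kappa)$ by (3). It is essential that **the implied constants below do not depend on $N$, $M$ or the parameters $\delta,\delta_1$**. The symbol $o(\cdot)$ refers to $T\to\infty$ with these quantities fixed.

**Lemma 4.2.** *There are $\gg Y$ admissible pairs.*

*Proof.* There are $\gg T/(\varphi(M)\log T)$ possible primes $v$. For each of them, sift the values $G(u,v)$ by the primes $p<z$ not dividing $M$. Lemma 2.6 applies with $Z=T/M$, density $\rho(p)/p$ and total remainder $O(T^{1/2+\varepsilon})$. By (3) and Mertens' formula we obtain $\gg Y$ pairs for which no $f_i$ has a prime factor below $z$. We discard the $O(T)$ pairs with $v\mid u$.

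Suppose $\ell^2\mid f_i$ for a prime $\ell\ge z$. Then $(u,v)$ lies in one of at most $4$ lattices of index $\ell^2$. Such a lattice contains $O(T^2/\ell^2+1)$ coprime pairs of size $O(T)$: either these pairs are all proportional, or its second minimum is $O(T)$. So the primes $\ell\le T^{19/10}$ account for $O(T^{2-\eta}+T^{19/10})$ pairs.

For larger $\ell$ we have $\deg F_i=4$ and $F_i(u,v)=j\ell^2$ with $1\le j\ll T^{1/5}$. For fixed $j$ and $v$, the point $(u,\ell)$ lies on an absolutely irreducible quartic curve and has coordinates $O(T^2)$. The Bombieri–Pila bound [BP89], which is uniform in the coefficients, allows $O(T^{1/2+\varepsilon})$ such points. This gives $O(T^{17/10+\varepsilon})$ pairs. All the discarded quantities are $o(Y)$. ∎

Let $\mathcal R$ be the set of squarefree integers in $(1,T^2]$ with no prime factor below $z$. In the next lemma, the sum over shortest vectors is treated as in Daniel [Dan99].

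**Lemma 4.3.** *Let $0<\delta\le1/2$ and $\mathcal M\subset\mathcal R\cap[1,T^{2-\delta}]$. Consider the admissible pairs for which some $m\in\mathcal M$ divides $G(u,v)$ and satisfies $\gcd(m,f_i)\le T^{2/3}$ for all linear $F_i$. Their number is*
$$\ll\delta^{-\kappa}\,Y\sum_{m\in\mathcal M}\frac1m+o(Y).$$

*Proof.* Such a pair lies in a lattice $\Lambda=\{u\equiv\xi v\bmod m\}$, where $G(\xi,1)\equiv0\bmod m$ and $\gcd(m,F_i(\xi,1))\le T^{2/3}$ for all linear $F_i$. Each $m$ gives at most $\kappa^{2/\eta}\ll1$ lattices. Let $\lambda(\Lambda)\ll T^{1-\delta/2}$ be the length of a shortest nonzero vector of $\Lambda$.

We sift the values of $F$ on $\Lambda\cap\mathcal C\cap\mathcal B(T)$ by the primes $p<z^{\delta/5}$ not dividing $M$. Admissible pairs survive. Let $j$ be a squarefree product of such primes. Since $j,M,m$ are pairwise coprime, the points with $j\mid F(u,v)$ form $g(j)j^2$ cosets of $Mj\Lambda$. Their number in the box is therefore
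$$g(j)\frac{\theta T^2}{M^2m}+O\Big(\frac{j^2T}{\lambda(\Lambda)}\Big).$$
The remainders in Lemma 2.6 are summed over $j\le T^{\delta/10}$. Moreover,
$$\prod_{z^{\delta/5}\le p<z}(1-g(p))^{-1}\ll\delta^{-\kappa}.$$
So $\Lambda$ contains $\ll\delta^{-\kappa}Y/m+T^{1+3\delta/10}/\lambda(\Lambda)$ admissible pairs. It remains to prove
$$\sum_\Lambda\lambda(\Lambda)^{-1}\ll T^{1-\delta/2+\varepsilon}. \tag{4}$$

Group the lattices by a shortest vector $w$. If $G(w)\ne0$, then $m\mid G(w)$, which leaves $O(T^\varepsilon)$ lattices. The sum of $1/|w|$ over the range of $w$ is $O(T^{1-\delta/2})$.

If $G(w)=0$, then exactly one factor $F_i$ of $G$ vanishes at $w$, and it is linear. Here $m$ is the product of an integer at most $T^{2/3}$ and a divisor of $(G/F_i)(w)\ne0$. This leaves $O(T^{2/3+\varepsilon})$ lattices. These $w$ lie on finitely many lines, so the sum of $1/|w|$ is $O(\log T)$. As $\delta\le1/2$, both contributions satisfy (4). ∎

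**Lemma 4.4.** *We have $\sum_{m\in\mathcal R}1/m\ll1$ and, uniformly in $y\geq1$,*
$$\sum_{\substack{m\in\mathcal R\\ y\le m\le yT^\delta}}\frac1m\ll\delta+o(1),\qquad\sum_{\substack{m\in\mathcal R\\ m\text{ flat}}}\frac1m\ll2^{-N}+o(1).$$

*Proof.* The first sum is at most $\prod_{z\le p\le T^2}(1+1/p)\ll1$. For the other two, write $m=pm'$ with $p\ge z$ prime and $m'\in\mathcal R\cup\{1\}$, and sum over $p$ first.

In the second sum, Mertens' theorem bounds the sum of $1/p$ by $\delta/\eta+o(1)$. In the third, the flat classes form a proportion at most $|\Gamma|2^{1-N}$ of $(\mathbb Z/Q)^\times$. Each class of $p$ contributes $\log(2/\eta)/\varphi(Q)+o(1)$. ∎

*Proof of Proposition 4.1 under (H1).* Let $\Phi$ be one of $I,I',J$. Replacing divisors by their complements, we represent each nontrivial class of $D_\Phi$ by an integer
$$m=\prod_{i\in\Phi}m_i>1,\qquad m_i\mid f_i,\qquad m_i<\sqrt{f_i}.$$
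Then $m\ll T^2$, and $m_i\ll T^{1/2}$ if $F_i$ is linear. Take $0<\delta_1\le1/2$ and $0<3\delta<\min(\eta,\delta_1)$. Call the class *short* if $m\le T^{2-\delta}$, and *long* otherwise. We bound three sets of admissible pairs.

*(1) Pairs with a short flat class.* By Lemmas 4.3 and 4.4 there are $\ll\delta^{-\kappa}2^{-N}Y+o(Y)$ of them.

*(2) Pairs with a long class, when $\Phi$ is not quartic.* A long class forces $\Phi$ to have degree $4$, and
$$T^{\deg F_i/2-2\delta}\le m_i\le T^{\deg F_i/2+\delta}\qquad\text{for all }i\in\Phi.$$
Some $i\in\Phi$ has $\deg F_i\le2$. We apply Lemma 4.3 to this divisor $m_i$ alone, with parameter $1/2$. By Lemma 4.4 there are $\ll\delta Y+o(Y)$ such pairs.

*(3) Pairs with two long classes, when $\Phi=\{i\}$ is quartic.* Let $m\ne m'$ be the representatives. Write
$$m=w_1w_2,\qquad m'=w_1w_3,\qquad f_i=w_1w_2w_3w_4,\qquad w_1=\gcd(m,m').$$
The ratios $w_2/w_3=m/m'$ and $w_4/w_1=f_i/(mm')$ differ from $1$ and lie between $T^{-3\delta}$ and $T^{3\delta}$. Since $3\delta<\eta$, none of the $w_j$ equals $1$. One of the two products $w_2w_3$, $w_1w_4$ is at most $\sqrt{f_i}$. Thus $f_i$ has coprime divisors $w,w'\in\mathcal R$ with
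$$w<w'\le wT^{3\delta},\qquad ww'\ll T^2.$$
If $ww'>T^{2-\delta_1}$, then $T^{1-\delta_1}\le w\le T^{1+\delta_1}$, and we apply Lemma 4.3 to $w$ with parameter $1/2$. Otherwise we apply it to $ww'$ with parameter $\delta_1$. By Lemma 4.4 the total is $\ll(\delta_1+\delta\delta_1^{-\kappa})Y+o(Y)$.

Choose $\delta_1$ small, then $\delta$ small, and then any sufficiently large $N$. By Lemma 4.2, these sets for $\Phi=I,I',J$ together contain at most half of the admissible pairs once $T$ is large. By (H1), the remaining pairs are good. ∎

## 5. Simultaneous twists of corank one

In this section we fix a good pair $(u,v)$, and $a,b,b'$ denote the values of the forms at this pair. The *type* of an auxiliary prime $q\in\mathcal Q_\sigma$ is
$$\big((\tfrac bq),(\tfrac{b'}q)\big)=(\sigma(b),\sigma(b')).$$
All four types occur, by nondegeneracy. In particular $b$ and $b'$ are not squares, so Subsection 2.2 applies. Put $B=|S|+1+(\kappa+1)/\eta$, which does not depend on $N$.

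**Proposition 5.1.** *The group $\langle-1,\mathcal Q\rangle\subset\mathbb Q^\times/\mathbb Q^{\times2}$ contains a coset of dimension at least $N-B$ all of whose elements $d$ are squares in $\mathbb Q_2$ and satisfy $s(\mathcal L(d))=1$.*

*Proof.* We first construct a system with $s=1$, and then realize it by many twists.

*Step 1: the sign.* For $e=\pm1$, let $\mathcal L^e$ consist of $L_\infty(e)$ and the groups $L_p(1)$ at all primes. We claim that $e$ can be chosen so that
$$(-1)^{s(\mathcal L^e)-1}=(bb',e)_\infty. \tag{5}$$

If $bb'<0$, then $L_\infty(e)$ equals $H_\infty$ when $b<0$, and $\{1\}$ when $b'<0$. So changing $e$ changes only the right side of (5).

If $bb'>0$, then $b,b'>0$, because $b'+4b=a^2$. The roots of $x^2+eax+b$ are then real, with the sign of $-ea$, and $L_\infty(e)=H_\infty$ exactly when they are negative. By (2), changing $e$ changes only the left side of (5). This proves the claim.

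*Step 2: lowering the Selmer groups.* Start with $\mathcal L=\mathcal L^e$. We allow two moves at an auxiliary prime $q$ with $L_q=U_q$:

- if $q$ has type $(+,-)$, replace $L_q$ by $\{1\}$;
- if $q$ has type $(-,+)$, replace $L_q$ by $H_q$.

Both moves preserve $b\in\operatorname{Sel}\mathcal L$ and $b'\in\operatorname{Sel}\mathcal L^\perp$. Each changes $s(\mathcal L)$ by $\pm1$, by Lemma 2.3 applied to $\mathcal L$ or $\mathcal L^\perp$. If $s(\mathcal L^e)=0$, any single move therefore gives $s=1$.

Suppose that $s(\mathcal L)\ge2$ and
$$\operatorname{Sel}\mathcal L\subset V_I,\qquad\operatorname{Sel}\mathcal L^\perp\subset V_{I'}. \tag{6}$$
These inclusions hold for $\mathcal L^e$ by Lemma 2.2 i). We show that some move lowers $s$.

Call an element of $\operatorname{Sel}\mathcal L\setminus\langle b\rangle$ *obstructed* if its class in $D_I$ is nontrivial and flat. Define obstructed elements of $\operatorname{Sel}\mathcal L^\perp\setminus\langle b'\rangle$ in the same way, using $D_{I'}$.

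One of these two sets contains an unobstructed element. Indeed, by Definition 3.4 one of them has no obstructed elements at all. If that set is empty, the other contains three elements $x,y,xy$, because $s\ge2$. They cannot all have the same nontrivial class, so one is unobstructed.

By symmetry, suppose that $x\in\operatorname{Sel}\mathcal L\setminus\langle b\rangle$ is unobstructed. We find an auxiliary prime $q$ of type $(+,-)$ with $(\frac xq)=-1$.

- If $x$ is not flat, every $\mathcal Q_\sigma$ of this type contains such a prime.
- If $x$ is flat, it is the value of some $\gamma\in\Gamma\setminus\langle b\rangle$. Both $\gamma$ and $b'$ are nontrivial in $\Gamma/\langle b\rangle$. So some $\sigma$ has $\sigma(b)=1$ and $\sigma(b')=\sigma(\gamma)=-1$, and any $q\in\mathcal Q_\sigma$ will do.

No earlier move was made at $q$, since $x$ is a nontrivial element of $L_q$. By Lemma 2.3, the move at $q$ lowers $s$ and preserves (6).

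In all cases we reach a system $\mathcal L^*$ with $s(\mathcal L^*)=1$. Let $P$ be the set of primes at which moves were made. Each has $(\frac{bb'}q)=-1$, and $|P|\equiv s(\mathcal L^e)-1\pmod 2$. Hence (5) gives
$$(bb',e)_\infty\prod_{q\in P}\Big(\frac{bb'}q\Big)=1. \tag{7}$$

*Step 3: realizing the system.* Let $\Sigma$ consist of $S$ and the primes dividing $f_0\prod_{i\in J}f_i$. Put $W=\langle-1,\Sigma\rangle$. Then $W\subset V_J$ and $\dim W\le B$. Let $\mathcal Q^-$ be the set of auxiliary primes of type $(-,-)$. It is disjoint from $P$ and has at least $N$ elements. We seek subsets $Z\subset\mathcal Q^-$ such that
$$\prod_{q\in Z}\Big(\frac wq\Big)=(w,e)_\infty\prod_{q\in P}\Big(\frac wq\Big)\qquad\text{for all }w\in W. \tag{8}$$
This is a linear system over $\mathbb F_2$. It is solvable provided that the right side equals $1$ for every $w$ which is a residue at all primes of $\mathcal Q^-$.

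Such a $w$ is flat. By Definition 3.4 i), it is the value of some $\gamma\in\Gamma$. This $\gamma$ is killed by every $\sigma$ with $\sigma(b)=\sigma(b')=-1$, so $\gamma\in\{1,bb'\}$. The condition therefore holds by (7). The solutions $Z$ form an affine space of dimension at least $N-B$.

For a solution $Z$ put $d=e\prod_{q\in P\cup Z}q$. Hilbert reciprocity and (8) give $\prod_{p\in\Sigma}(w,d)_p=1$ for all $w\in W$. Taking $w=-1$ and $w=2$ shows that $d\equiv1\pmod 8$. Taking $w=p$ then shows that $d$ is a square at each odd $p\in\Sigma$.

We check that $\mathcal L(d)=\mathcal L^*$ place by place.

- At $\infty$, the sign of $d$ is $e$.
- At $p\in\Sigma$, the integer $d$ is a square.
- Any other prime dividing $bb'$ divides exactly one $f_i$, to the first power, with $i\geq1$ and $i\notin J$. Its orders in $b,b'$ are $\beta_i,\beta_i'$, so Lemma 2.2 ii) applies.
- At the primes of $P\cup Z$, Lemma 2.2 iii) applies.
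- At the remaining primes both systems equal $U_p$.

Thus $s(\mathcal L(d))=1$ for every solution $Z$. ∎

**Remark 5.2.** The exceptional class in Definition 3.4 comes from a factorization of the value of a quartic form into two nearly equal parts. Our sieve cannot detect it. The descent tolerates one such class because we aim for corank $1$, but it does not tolerate two. This is why Theorem A a) leaves out the case in which $b$ and $b'$ are both irreducible quartics, which is the typical case when the coefficients are chosen at random.

## 6. Rank jumps of any size

We now make the coset independent of the fiber and deduce the main theorems.

**Theorem 6.1.** *Assume (H1) or (H2), and let $n\ge1$. There is a coset $\mathcal D\subset\mathbb Q^\times/\mathbb Q^{\times2}$ with $2^{n-1}$ elements such that:*

*i) $\sqrt d\notin k_1$ for every $d\in\mathcal D$;*

*ii) for some $C>0$ and arbitrarily large $T$, at least $CT^2/(\log T)^\kappa$ numbers $t\in\mathbb Q$ of height at most $2T$ satisfy*
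$$\operatorname{corank}\operatorname{Sel}_{2^\infty}(E_t^d/\mathbb Q)=1\quad\text{for all }d\in\mathcal D.$$

*Proof.* Fix $N\ge B+n$ large enough for Proposition 4.1. For each good pair, Proposition 5.1 provides a coset of dimension $n$. Split it into two disjoint cosets of dimension $n-1$, and keep one which does not contain $1$.

Its elements are squares in $\mathbb Q_2$, so none equals $-1$. Each is therefore divisible by an auxiliary prime. These primes are unramified in $k_1$, which gives i). By Lemma 2.4 the corresponding twists have corank $1$.

The finite group $\langle-1,\mathcal Q\rangle$ does not depend on $T$. Hence one coset is chosen for a fixed positive proportion of the good pairs, for arbitrarily large $T$. Distinct good pairs give distinct values $t=u/v$, so ii) follows from Proposition 4.1. ∎

*Proof of Theorem A.* Take the forms $a,b$ from a minimal Weierstrass model, so that the zeros of $bb'$ correspond to the singular fibers. Case b) gives (H2).

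In case a) the forms $b,b'$ have degree $4$, and at least one of them is reducible. So $I,I'$ have degree at most $4$ and are not both quartic. For $i\in J$, the form $F_i^2$ divides $b$ or $b'$. Hence $J$ has degree at most $4$ and is not quartic, and (H1) holds.

Let $\mathcal D$ be as in Theorem 6.1, and put $K=\mathbb Q(\sqrt d\mid d\in\mathcal D)$. Since $1\notin\mathcal D$, this field has degree $2^n$.

Let $t$ be as in Theorem 6.1 ii). By Theorem 2.5, each twist $E_t^d$ with $d\in\mathcal D$ has rank $1$. We obtain points $P_d\in E_t(K)$ of infinite order on which $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts through the quadratic characters of the fields $\mathbb Q(\sqrt d)$. These characters are distinct. By Theorem 6.1 i), none of them occurs in $E(k_1(t))\otimes\mathbb Q$.

For all but finitely many $t\in\mathbb Q$, specialization of the sections is injective [Sil83, Theorem C], and it is Galois equivariant. The points $P_d$ are then independent modulo the specializations of all sections. Thus $r_t(k)\ge r(k)+2^{n-1}$ for every $k\supseteq K$. By Theorem 6.1 ii) and Lemma 2.1, these $t$ form a non-thin subset of $\mathbb P^1(k)$. ∎

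The last three paragraphs use only (H1) or (H2), which is what we need next.

*Proof of Theorem B.* The fiber in question is the only one of its type, so it lies over a rational point, which we move to $\infty$. The coefficients of a short Weierstrass equation then have degree at most $1$ in $t$. After an affine change of $t$ and a translation of $x$, the surface is
$$y^2=x^3+\alpha x+t\quad(\mathrm{II}^*),\qquad\text{or}\qquad y^2=x^3+\alpha x^2+tx+\beta\quad(\mathrm{III}^*),$$
with $\alpha,\beta\in\mathbb Q$. Below we clear denominators by replacing $(a,b)$ with $(j^2a,j^4b)$ for a suitable integer $j$.

In the first case substitute $t=-\tau^3-\alpha\tau$ and translate $x$ by $\tau$. With $\tau=u/v$ we obtain (1) with
$$a=3uv,\qquad b=v^2(3u^2+\alpha v^2),\qquad b'=-v^2(3u^2+4\alpha v^2).$$
The leading coefficients $3,-3,-9$ of $b,b',bb'$ are not squares, and (H1) holds.

In the second case, if $\beta=0$, then $b=t$ and $b'=\alpha^2-4t$, and Theorem A applies directly. If $\beta\ne0$, substitute $t=-(\tau^3+\alpha\tau^2+\beta)/\tau$ and translate $x$ by $\tau$. This gives
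$$a=u^2v(3u+\alpha v),\qquad b=u^3v^2C_1,\qquad b'=u^3v^2C_2,$$
$$C_1=2u^3+\alpha u^2v-\beta v^3,\qquad C_2=u(u+\alpha v)^2+4\beta v^3.$$
Both $b$ and $b'$ have odd order along $u=0$, and $bb'$ has leading coefficient $2$. So the section is nondegenerate. The sets $I,I'$ correspond to the factors of $uC_1$ and $uC_2$. The set $J$ involves only repeated factors of $C_1$ or $C_2$, so it has degree at most $2$. Again (H1) holds.

Each base-changed surface has a singular fiber at $v=0$ and satisfies the conclusion of Theorem A. Its generic rank over $K$ is at least $r(K)$, and the map $\tau\mapsto t$ has finite fibers. The theorem follows. ∎

## 7. Examples

**Example 7.1.** Consider the rational elliptic surface
$$y^2=x(x^2+t^2x+t^3+1).$$
Here $b=v(u^3+v^3)$ and $b'=u^4-4u^3v-4v^4$ are squarefree and coprime. The fiber configuration is $(4\mathrm I_2,4\mathrm I_1)$. There is no nonreduced fiber, so the theorem of [CS22] does not apply. The quartic $b'$ is irreducible modulo $3$, so a descent based on prime values would need primes represented by a binary quartic form. Since the fiber at infinity is singular, Theorem A a) gives non-thin rank jumps of every size over suitable number fields.

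**Example 7.2.** Let $D(t)=(t-1)(t-2)\cdots(t-m)$ with $m\ge4$, and consider
$$y^2=x\big(x^2+D(t)x+tD(t)^2\big).$$
We have $b=tD^2$ and $b'=(1-4t)D^2$. The surface is not isotrivial. It has $m$ fibers of type $\mathrm I_0^*$ as well as multiplicative fibers, so its Euler number exceeds $24$ and its Kodaira dimension is $1$. Theorem A b) applies. In particular, taking $n=1$, its rational points are Zariski dense over some quadratic field.

**Example 7.3.** The surfaces $y^2=x^3+A(t)x+B(t)$, with $A,B\in\mathbb Q[t]$ of degree at most $1$ and not both constant, form the first example in [Cos23, Chapter 5], where a jump of $3$ is obtained. Theorem B applies to all of them. When there is no section of order $2$, the fibers we produce lie in the image of a cover of degree $3$, so they form a thin set.
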